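\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\del}{\setminus}
\newcommand{\con}{/}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\sloppy

\title[Nested separations in excluded minors]
{A singly exponential bound on nested separations in excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an excluded minor for representability over a field of
order $q$ has at most $2^{O(k^{11}q^2\log^5q)}$ nested $k$-separations.
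Exponential growth cannot be avoided: when $q$ is a large cube, some
excluded minor has $2^{\Omega(q^{1/3})}$ nested $4$-separations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quantitative side of a conjecture of
Rota~\cite{rota}.

\begin{conjecture}[Rota]
Representability over any given finite field is characterized by a
finite list of excluded minors.
\end{conjecture}

Geelen, Gerards, and Whittle~\cite{ggw} have announced a proof, without
explicit bounds. We do not use their result.

Call $k$-separations $(X_1,Y_1),\ldots,(X_t,Y_t)$ {\em nested} when
$X_1\subsetneq\cdots\subsetneq X_t$. Ben-David and Geelen~\cite{bg}
showed that an excluded minor for representability over a field of
order $q$ has fewer than $q^{q^{k^6}}$ nested $k$-separations; they
credit the case $k=3$ to Oxley, Vertigan, and Whittle. To our knowledge
no better explicit bound has appeared. We reduce the exponent to a
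polynomial in $q$ and $k$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for each field $\bF$ of
finite order $q$ and each integer $k\ge1$, every excluded minor for the
class of $\bF$-representable matroids has at most
$$2^{\,c\,k^{11}q^2\log^5q}$$
nested $k$-separations.
\end{theorem}

One might hope that the bound itself could be made polynomial. This is
false, already for $k=4$.

\begin{theorem}\label{lower}
Let $\bF$ be a field of finite order $q$ with a proper subfield of
order $q_0$, and let $n\ge3$ be an integer with $2n+4\le q_0$ and
$400n^2<q/q_0$. Then some excluded minor for the class of
$\bF$-representable matroids has $2^n-7$ nested $4$-separations, at
least $2^n$ elements, and path-width at most $5$.
\end{theorem}

For a large cube $q$ we can take $n=\lfloor q^{1/3}/21\rfloor$. So, for
fixed $k\ge4$ and such $q$, the largest number of nested
$k$-separations in an excluded minor lies between $2^{\Omega(q^{1/3})}$
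and $2^{q^{2+o(1)}}$. Thus the exponential of a polynomial is the right
form for a bound covering all finite fields. We do not determine the
best polynomial, and we do not know whether exponential growth occurs
for prime fields.

Theorem~\ref{main} has the following consequence; the definitions and
the proof are in Section~\ref{sec:width}.

\begin{corollary}\label{width}
Let $M$ be an excluded minor for representability over a field of
finite order $q$, and let $k\ge1$. If $M$ has path-width at most $k$,
then $|E(M)|\le 2^{O(k^{11}q^2\log^5q)}$. If $M$ has branch-width at
most $k$, then $\log|E(M)|\le 2^{O(k^{11}q^2\log^5q)}$.
\end{corollary}

For branch-width, finiteness is due to Geelen and Whittle~\cite{gw},
and the bound in~\cite{bg} is triply exponential in $k$.

As in~\cite{bg}, the upper bound extends to several fields at once; see
Theorem~\ref{main2}. From~\cite{bg} we take the use of linked
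separations, the identification of their boundaries, and the device of
studying $M$ through $M\del f$ and $M\con f$. The main difference is
that we do not count the ways of representing one side of a separation.
We choose one representation for each of many minors, and show that
polynomially many rounds of the pigeonhole principle leave two that can
be glued together.

\section{Preliminaries}

Our matroid terminology is that of Oxley~\cite{oxley}. In particular,
for a matroid $M$ on $E$,
$$\sqcap_M(X,Y)=r_M(X)+r_M(Y)-r_M(X\cup Y),\qquad
\lambda_M(X)=\sqcap_M(X,E-X),$$
and $\kappa_M(X,Y)$ is the least value of $\lambda_M(Z)$ with
$X\subseteq Z\subseteq E-Y$. The pair $(X,E-X)$ is a
{\em $k$-separation} if $\lambda_M(X)<k\le\min(|X|,|E-X|)$. Logarithms
are to base $2$, implied constants are absolute, and $\sg{\cdot}$
denotes a span or a generated subgroup. Until Section~\ref{sec:lower},
$\bF$ is a field of order at most $q$.

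A {\em relation} between vector spaces $W$ and $W'$ is a subspace of
$W\times W'$. Relations are multiplied by the rule
$$ST=\{(u,w):(u,v)\in S\mbox{ and }(v,w)\in T\mbox{ for some }v\}.$$
We identify a linear map $g$ with the relation consisting of the pairs
$(gw,w)$, so this rule extends composition. If $h\ge k^2\log q$, then
$|\GL(\bF^k)|\le2^h$ and there are at most $2^{4h}$ relations on
$\bF^k$.

The first lemma will limit the number of rounds of the pigeonhole
principle.

\begin{lemma}\label{rigid}
Let $c_1,c_1',\ldots,c_m,c_m'\in\bF^k$, with $\sg{c_s}\ne\sg{c_s'}$ for
each $s$. Suppose that, for each $s$, every subset of
$\{c_1,\ldots,c_{s-1}\}$ spans both or neither of $c_s$ and $c_s'$.
Then $m\le(q+1)k(k-1)$.
\end{lemma}

\begin{proof}
Considering subsets of size at most one, we see that each
$P_s=\sg{c_s,c_s'}$ has dimension $2$ and that no two of the $c_s$ are
parallel. So $m=0$ if $k\le1$. We use induction, and may assume that
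$k\ge2$ and $m>w$, where $w=k(q+1)$. Each $P_s$ contains at most $q+1$
of $c_1,\ldots,c_w$. Hence one of these vectors, say $c_l$, lies in at
most $(m-w)/k$ of $P_{w+1},\ldots,P_m$. The pairs with $s>w$ and
$c_l\notin P_s$ satisfy the hypotheses in $\bF^k/\sg{c_l}$. Therefore
$(m-w)(k-1)/k\le(q+1)(k-1)(k-2)$, which gives the result.
\end{proof}

We also need two facts about groups.

\begin{lemma}\label{abelian}
Let $W=\bF^k$, let $S\subseteq W$ have span $V$, and let
$S^*\subseteq W^*$ have common kernel $V_0$. Let $\Gamma$ be the group
of all $g\in\GL(W)$ that act trivially on $W/V$ and on $V_0$ and that
preserve $\sg c$ for each $c\in S\cup S^*$. Then $\Gamma$ is abelian
and its elements have order at most $q^2$.
\end{lemma}

\begin{proof}
Let $g,g'\in\Gamma$. Since $g^{|\bF|-1}$ is trivial on $V$ and on
$W/V$, its order divides the characteristic. So $g$ has order at most
$q^2$.

Let $a=g-1$ and $b=g'-1$. As $a$ maps $W$ into $V$ and is
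diagonalizable on $V$, we have
$W=E_0\oplus\bigoplus_{\mu\ne0}E_\mu$, where $a$ is nilpotent on $E_0$
and, for $\mu\ne0$, the $\mu$-eigenspace $E_\mu$ is spanned by members
of $S$. Thus $b$ preserves each such $E_\mu$, and commutes with $a$
there. In the same way, the transpose of $b$ preserves the eigenspaces
of the transpose of $a$ with nonzero eigenvalue. Their common kernel is
$E_0$, so $b$ preserves $E_0$. Now $b(E_0)\subseteq E_0\cap V$, where
$a$ vanishes. Also, each $c\in S^*$ either satisfies $c\circ a=0$ or
vanishes on $E_0$, so $a(E_0)\subseteq V_0$, where $b$ vanishes. Hence
$ab=0=ba$ on $E_0$.
\end{proof}

\begin{lemma}\label{coset}
Let $h\ge1$ and $\omega\ge2$ be integers, and let $\Gamma$ be an
abelian group of order at most $2^h$ whose elements have order at most
$\omega$. Let $m=\omega h(h+1)$, and let $D_1,\ldots,D_m$ be subsets of
$\Gamma$ containing $1$. Then, for some $s\in\{1,\ldots,m\}$, the
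product $D_{s+1}\cdots D_m$ contains a coset of $\sg{D_s}$.
\end{lemma}

\begin{proof}
Suppose not. We show, for $t=0,\ldots,h+1$, that the product of the
last $t\omega h$ sets contains a coset of a subgroup $H$ of order at
least $2^t$. This is trivial for $t=0$ and absurd for $t=h+1$.

Given $H$ for some $t\le h$, our supposition lets us choose
$\delta_s\in D_s-H$ for each of the preceding $\omega h$ indices $s$.
In $\Gamma/H$, start with $P=\{1\}$ and replace $P$ by
$P\cup\delta_sP$ for each of these indices in turn. Since
$(1+1/\omega)^{\omega h}>2^h$, at some step
$|\delta_sP-P|<|P|/\omega$. At least $|P|/\omega$ cosets of
$\sg{\delta_s}$ meet $P$, and any of these that is not contained in $P$
meets $\delta_sP-P$. So one of them is contained in $P$. Thus the
product of the last $(t+1)\omega h$ sets contains a coset of
$\sg{\delta_s}H$.
\end{proof}

\section{Linked dissections}

Adapting the terminology of~\cite{bg}, we define a
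{\em $k$-dissection} of $M$ to be an ordered partition
$(A_0,\ldots,A_{n+1})$ of $E(M)$ into nonempty sets such that
$\lambda_M(A[0,a])=k$ for $0\le a\le n$; here
$A[a,b]=A_a\cup\cdots\cup A_b$. It is {\em linked} if
$\kappa_M(A_0,A_{n+1})=k$. Its {\em blocks} are $A_1,\ldots,A_n$. The
next lemma is essentially \cite[Lemma 4.1]{bg}.

\begin{lemma}\label{linked}
Let $k,n\ge1$. If there is a chain of $(n+1)^k$ nonempty proper subsets
$X$ of $E(M)$ with $\lambda_M(X)<k$, then $M$ has a linked
$l$-dissection with $n$ blocks for some $l<k$.
\end{lemma}

\begin{proof}
Cut the chain into groups $X_0\subsetneq\cdots\subsetneq X_n$ of
consecutive sets. A group with $\kappa_M(X_0,E(M)-X_n)=k-1$ gives the
required dissection. If there is no such group, then $k\ge2$, and for
each group there is a set $X$ with $X_0\subseteq X\subseteq X_n$ and
$\lambda_M(X)<k-1$. Apply induction to these sets.
\end{proof}

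Consider a $k$-dissection, and let $U=A[1,n]$. An {\em interval} is a
set $J=A[a,b]$ with $1\le a\le b\le n$, and its {\em sides} are
$L=A[0,a-1]$ and $R=A[b+1,n+1]$. Since
$\lambda_M(L)=\lambda_M(L\cup J)$, the matroids $(M\con L)|J$ and
$(M\con R)|J$ have the same rank, say $d(J)$. A {\em link of $J$} is a
common basis of these two matroids, and a {\em link} is a link of $U$.
For $P\subseteq J$ we have
\begin{equation}\label{eq:cut}
r_{M\con L}(P)+r_{M\con R}(J-P)=d(J)+\lambda_M(L\cup P)-k.
\end{equation}
By Edmonds' Matroid Intersection Theorem
\cite[Theorem 41.1]{schrijver}, the minimum of the left side is the
largest size of a common independent set. So the dissection is linked
if and only if it has a link; this is a form of Tutte's Linking
Theorem.

A subset of $J$ is a link of $J$ if and only if it meets each block in
$J$ in a link of that block. Indeed, split $J$ into consecutive
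intervals $J_1$ and $J_2$, and let $Y$ be a link of $J$. Then
$Y\cap J_1$ is independent in $M\con L$, the set $Y\cap J_2$ is
independent in $M\con R$, and $|Y|=d(J_1)+d(J_2)$. So these sets span
$J_1$ in $M\con L$ and $J_2$ in $M\con R$ respectively, and it follows
that they are links of $J_1$ and $J_2$. The converse is immediate.

From now on the dissection is linked and $C$ is a fixed link. A set
$X\subseteq U$ is {\em supported} on $J$ if $X\sd C\subseteq J$, and is
{\em standard} on $A_i$ if $X\cap A_i=C\cap A_i$. If $X_1$ and $X_2$
are supported on disjoint intervals $J_1$ and $J_2$, with $J_1$ first,
we write $X_1X_2$ for $X_1\sd X_2\sd C$. Let
$$M_J(X)=M\con(X\cap J)\del(J-X)\quad\mbox{and}\quad
M\circ A_i=M_{A_i}(C).$$

If $S$ is an initial or final union of parts of the dissection, then
$M|S$ and $M\con(E(M)-S)$ determine the values of $\lambda_M$ on
subsets of $S$ and the links of the blocks in $S$. When $S$ is a side
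of $A_i$, these two matroids are the same for $M\circ A_i$ as for $M$.
So omitting $A_i$ leaves a linked $k$-dissection of $M\circ A_i$, in
which the remaining blocks have the same links as before.

For each $X\subseteq U$, fix a link $\widehat X$ minimizing
$|X\sd\widehat X|$. Links can be chosen block by block, so $\widehat X$
is standard on every block on which $X$ is standard. The following
ordering is similar to one of Huynh and van Zwam
\cite[Theorem 3.4]{hz}.

\begin{lemma}\label{order}
Let $X\subseteq U$, let $Y=\widehat X$, and let
$N=M\con(X\cap Y)\del(U-(X\cup Y))$. If $X\ne Y$, then $X\sd Y$ has an
ordering $e_1,\ldots,e_p$ such that
$(A_0,\{e_1\},\ldots,\{e_p\},A_{n+1})$ is a $k$-dissection of $N$ with
link $Y-X$.
\end{lemma}

\begin{proof}
Let $J=X\sd Y$ and $Y'=Y-X$. Since $Y$ is a link,
$\lambda_N(A_0)=\lambda_N(A_{n+1})=k$, and $Y'$ is a common basis of
$N_1=(N\con A_0)|J$ and $N_2=(N\con A_{n+1})|J$. By the choice of $Y$,
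it is the only one.

For $e\in Y'$ and $f\in J-Y'$, draw an arc from $e$ to $f$ if
$Y'\sd\{e,f\}$ is a basis of $N_1$, and from $f$ to $e$ if it is a
basis of $N_2$. Suppose that there is a directed cycle, and let $Z$ be
the vertex set of a shortest one. Then the arcs of each kind contain a
unique perfect matching of $Z$. Exchanging along a unique perfect
matching preserves independence \cite[Theorem 39.13]{schrijver}, so
$Y'\sd Z$ is a second common basis, a contradiction.

Hence $J$ can be ordered so that all arcs go forward. Each initial
segment $P$ then has $r_{N_1}(P)=|Y'\cap P|$ and
$r_{N_2}(J-P)=|Y'-P|$. By~\eqref{eq:cut}, $\lambda_N(A_0\cup P)=k$.
\end{proof}

\section{Comparing representations}

We keep the linked $k$-dissection and the link $C$. Suppose, for the
moment, that $M$ is represented by vectors $(v_e:e\in E(M))$, and write
$\sg X$ for $\sg{v_e:e\in X}$. Each space
$W_a=\sg{A[0,a]}\cap\sg{A[a+1,n+1]}$ has dimension $k$. For an interval
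$J=A[a,b]$ with sides $L$ and $R$, and for $X\subseteq U$, define
$$T_J(X)=\{(u,w)\in\sg L\times\sg R:u-w\in\sg{X\cap J}\}.$$
This is a relation between $W_{a-1}$ and $W_b$. Together with the
separate representations of $L$ and $R$, it determines all linear
dependencies on $L\cup R$ modulo $\sg{X\cap J}$, and so it determines
$M_J(X)$.

For consecutive intervals we have
$T_{J_1\cup J_2}(X)=T_{J_1}(X)T_{J_2}(X)$: if $u-w=x_1+x_2$ with
$x_l\in\sg{X\cap J_l}$, then $u-x_1=w+x_2$ serves as the middle vector.
If $X\cap J$ is a link of $J$, then
$\sg{J\cup R}=\sg{X\cap J}\oplus\sg R$, and likewise for $L$, so
$T_J(X)$ is an isomorphism.

We use the isomorphisms $T_J(C)$, and a basis of $W_0$, to identify all
the spaces $W_a$ with $W=\bF^k$. Let $[X]=T_U(X)$. Then $[C]=1$ and
$[X_1X_2]=[X_1][X_2]$, and $[X]=T_J(X)$ whenever $X$ is supported on
$J$.

The {\em label} of an element $e\in U$ at a link $Y$ is the relation
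$$\eps(Y,e)=[Y\sd\{e\}][Y]^{-1}.$$
If links $Y_1$ and $Y_2$ are supported on disjoint intervals $J_1$ and
$J_2$, with $J_1$ first, then
\begin{equation}\label{eq:transport}
\eps(Y_1Y_2,e)=
\begin{cases}
\eps(Y_1,e)&\mbox{if }e\in J_1,\\
[Y_1]\,\eps(Y_2,e)\,[Y_1]^{-1}&\mbox{if }e\in J_2.
\end{cases}
\end{equation}

\begin{lemma}\label{labels}
For each link $Y$ there are vectors $c_e\in W$, for $e\in U-Y$, and
functionals $c_e\in W^*$, for $e\in Y$, such that:
\begin{itemize}
\item[(i)] $\eps(Y,e)$ is $\{(u,u'):u-u'\in\sg{c_e}\}$ if $e\notin Y$,
and is $\{(u,u):c_e(u)=0\}$ if $e\in Y$;
\item[(ii)] the dimension of $\sg{c_e:e\in S}$ is
$\sqcap_M(A_0,Y\cup S)$ if $S\subseteq U-Y$, and is
$k-\sqcap_M(A_0,(Y-S)\cup A_{n+1})$ if $S\subseteq Y$; and
\item[(iii)] if $Y=C$, then, for each link $Y'$, the map $[Y']-1$ has
image in $\sg{c_e:e\in Y'-C}$ and vanishes on the common kernel of the
$c_e$ with $e\in C-Y'$.
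\end{itemize}
\end{lemma}

\begin{proof}
For $e\in U-Y$, write $v_e=c_e+y$ with $c_e\in\sg{A_0}$ and
$y\in\sg Y$; then $c_e\in W_0$. Since $\sg{A_0}\cap\sg Y=0$, for
$S\subseteq U-Y$ we have $\sg{A_0}\cap\sg{Y\cup S}=\sg{c_e:e\in S}$.
Moreover $(u,w)\in[Y\cup S]$ exactly when $u-[Y]w$ lies in this space.

Each $u\in W_0$ can be written uniquely as
$w+\sum_{e\in Y}c_e(u)v_e$ with $w\in\sg{A_{n+1}}$; this defines the
functionals. For $S\subseteq Y$, the common kernel of the $c_e$ with
$e\in S$ is $\sg{A_0}\cap\sg{(Y-S)\cup A_{n+1}}$. Moreover
$(u,w)\in[Y-S]$ exactly when $u=[Y]w$ and $u$ lies in this kernel.

This proves (i) and (ii), and (iii) follows from
$[C\cap Y']\subseteq[Y']\subseteq[C\cup Y']$.
\end{proof}

We now drop the assumption that $M$ is representable. Given an
$\bF$-representation $\rho_i$ of $M\circ A_i$, and a set $X$ that is
standard on $A_i$, let $[X]_i$ denote the relation $[X-A_i]$ computed
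in $\rho_i$. Define $\eps_i(Y,e)$ similarly, for links $Y$ that are
standard on $A_i$ and for $e\in U-A_i$. The local connectivities in
Lemma~\ref{labels}(ii) can still be computed in $M$, since contracting
$C\cap A_i\subseteq Z$ changes neither term of
$\sqcap_M(A_0,Z)=r_M(A_0)-r_{M\con Z}(A_0)$. In particular they do not
depend on $i$.

Every relation factors into labels and the relation of a link.

\begin{lemma}\label{factor}
For each $X\subseteq U$ there is an ordering $e_1,\ldots,e_p$ of
$X\sd\widehat X$ such that
$$[X]_i=\eps_i(\widehat X,e_1)\cdots\eps_i(\widehat X,e_p)\,
[\widehat X]_i$$
whenever $X$ is standard on $A_i$ and $\rho_i$ represents $M\circ A_i$.
\end{lemma}

\begin{proof}
We may assume that $X\ne\widehat X$. Take $Y$, $N$, and the ordering
from Lemma~\ref{order}. Then $N$ is a minor of $M\circ A_i$, and is
represented by the quotient of $\rho_i$ by $\sg{(X\cap Y)-A_i}$. The
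quotient map is injective on $\sg{A_0}$ and on $\sg{A_{n+1}}$. So it
identifies $W_0$ and $W_n$ with the corresponding spaces for $N$, and
it preserves the relation of each set between $X\cap Y$ and $X\cup Y$.
In $N$, let $x_l=T_{\{e_l\}}(X-Y)$ and $y_l=T_{\{e_l\}}(Y-X)$. Each
$y_l$ is invertible, $[X]_i=x_1\cdots x_p$, $[Y]_i=y_1\cdots y_p$, and
$$\eps_i(Y,e_l)=y_1\cdots y_{l-1}\,x_l\,(y_1\cdots y_l)^{-1}.$$
The product in the statement now telescopes.
\end{proof}

Next we show that, among sufficiently many representations, many have
the same labels.

\begin{lemma}\label{agree}
Let $h\ge\max(1,k^2\log q)$ and $n_1\ge1$ be integers, and let
$d=2(q+1)k^2+1$. Suppose that $\bF$-representations $\rho_i$ of
$M\circ A_i$ are given for at least $2^{6hd}n_1$ indices $i$. Then
there are a set $I$ of $n_1$ of these indices and an interval $J$
containing their blocks such that $\eps_i(Y,e)=\eps_j(Y,e)$ whenever
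$i,j\in I$, the link $Y$ is supported on $J$, $e\in J$, and both labels
are defined.
\end{lemma}

\begin{proof}
Suppose not, and let $I_0$ be the given set of indices. For
$s=1,\ldots,d$ we proceed as follows. Let $J_s$ be the smallest
interval containing the blocks of the first $n_1$ indices in $I_{s-1}$.
Two of these indices give different values to $\eps_i(Y_s,e_s)$, for
some $e_s\in J_s$ and some link $Y_s$ supported on $J_s$. The other
indices in $I_{s-1}$ have their blocks after $J_s$. Among them, choose
a largest set $I_s$ on which the pair $([Y_s]_i,\eps_i(Y_s,e_s))$ is
constant. This pair has at most $2^{5h}$ values, so
$|I_s|\ge2^{-6h}|I_{s-1}|$. Let $i_s$ be one of the two indices above
whose label differs from the constant one.

Choose $j\in I_d$, and let $Z_s=Y_1\cdots Y_s$. Both $i_s$ and $j$
belong to $I_{s-1}$. So, by~\eqref{eq:transport}, the labels
$\eps_j(Z_s,e_l)$ and $\eps_{i_s}(Z_s,e_l)$ are equal for $l<s$ and
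different for $l=s$. Also $\eps_j(Z_s,e_l)=\eps_j(Z_l,e_l)$ for
$l\le s$. Let $c_s$ and $c_s'$ be the vectors or functionals describing
$\eps_j(Z_s,e_s)$ and $\eps_{i_s}(Z_s,e_s)$ respectively; thus
$\sg{c_s}\ne\sg{c_s'}$.

Either more than $(q+1)k^2$ of these pairs lie in $W$, or more than
$(q+1)k^2$ lie in $W^*$. Keep only those of the more common kind. For
each remaining $s$ and each set $S$ of smaller remaining indices,
Lemma~\ref{labels}(ii) shows that adding $c_s$ to $\{c_l:l\in S\}$
gives the same rank as adding $c_s'$. This contradicts
Lemma~\ref{rigid}.
\end{proof}

The last lemma of this section says when two representations can be
glued.

\begin{lemma}\label{glue}
Let $\rho_i$ and $\rho_j$ be $\bF$-representations of $M\circ A_i$ and
$M\circ A_j$, let $J$ be an interval containing $A_i$ but not $A_j$,
and let $\theta\in\GL(W)$. Suppose that for each $X$ supported on $J$
there is a set $Z$, supported on $J$ and standard on $A_i$, with
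$M_J(Z)=M_J(X)$ and $[Z]_i=[X]_j\theta$. Then $M$ is
$\bF$-representable.
\end{lemma}

\begin{proof}
Let $L$ and $R$ be the sides of $J$, let $V_L$ and $V_R$ be their spans
in $\rho_i$, and let $V_J$ be the ambient space of $\rho_j$. The two
ends of $J$ give embeddings $\alpha:W\to V_L$ and $\beta:W\to V_R$ in
$\rho_i$, and $\alpha',\beta':W\to V_J$ in $\rho_j$. In
$V_L\oplus V_J\oplus V_R$, identify $\alpha u$ with $\alpha'u$ and
$\beta w$ with $\beta'\theta w$, for all $u,w\in W$. Let $M'$ be the
matroid represented in this quotient by the vectors of $\rho_i$ on
$L\cup R$ and those of $\rho_j$ on $J$.

The space $V_J$ embeds in the quotient, so
$M'|J=(M\circ A_j)|J=M|J$. Let $X$ be supported on $J$. A vector of
$V_L$ and a vector of $V_R$ are congruent modulo $\sg{X\cap J}$ exactly
when they are $\alpha u$ and $\beta w$ for some
$(u,w)\in[X]_j\theta=[Z]_i$. Hence $M'_J(X)=M_J(Z)=M_J(X)$. Finally,
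for $S\subseteq E(M)$, choose $X$ with $X\cap J=S\cap J$. Then
$r_M(S)=r_M(S\cap J)+r_{M_J(X)}(S-J)$, and the same formula holds for
$M'$. So $M'=M$.
\end{proof}

\section{Excluded minors}

Let $\cF$ be a nonempty set of fields, each of order at most $q$. A
matroid is {\em $\cF$-representable} if it has a representation over
at least one member of $\cF$.

\begin{lemma}\label{blocks}
Let $M$ be an excluded minor for the class of $\cF$-representable
matroids, let $k\ge0$, and let $h=\lceil(k+1)^2\log q\rceil$. Then each
linked $k$-dissection of $M$ has at most $2^{O(q^2h^5)}$ blocks.
\end{lemma}

\begin{proof}
Let $d$ be as in Lemma~\ref{agree}, and set
\begin{gather*}
m=q^2h(h+1),\qquad b=2^{16h^2}m+1,\qquad \beta=2^{16h}b,\\
n_2=\beta^{m+1}+1,\qquad n_1=(2^{3h}n_2)^{5h+1}+1.
\end{gather*}
Then $\log\beta=O(h^2)$, $\log n_2=O(q^2h^4)$, $\log n_1=O(q^2h^5)$,
and $hd=O(qh^2)$. So it suffices to derive a contradiction from a
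linked $k$-dissection with at least $2q^k+q\,2^{6hd}n_1$ blocks.

\medskip\noindent{\em Step 1: three reference representations.}
Merge the first $2q^k$ blocks into $A_0$, and fix a link $C$. The
matroid $M$ is simple and cosimple. The elements of $A_0$ in the
closure of $E(M)-A_0$ form a simple $\cF$-representable matroid of rank
at most $k$, so there are at most $q^k$ of them. The same holds for the
coclosure. Hence some $f\in A_0$ is spanned by $A_0-\{f\}$ but not by
$E(M)-A_0$. In each of $M\del f$ and $M\con f$, deleting $A_0-\{f\}$
gives $M\del A_0$ and contracting it gives $M\con A_0$. So both
matroids inherit the dissection and its links. Represent each of them
over a member of $\cF$, and denote the resulting relations by $[X]_-$
and $[X]_+$.

Each $M\circ A_i$ is $\cF$-representable, and $\cF$ has fewer than $q$
members up to isomorphism. So Lemma~\ref{agree} applies for some
$\bF\in\cF$. Let $o$ be the first of the $n_1$ indices that it
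provides, call the others and their blocks {\em good}, and let $J^*$ be
the part of its interval after $A_o$. All sets $X$ and links $Y$ below
are supported on $J^*$. Define
$$\tau(X)=([X]_o,[X]_-,[X]_+).$$
Then $\tau(X_1X_2)=\tau(X_1)\tau(X_2)$. There are at most $2^{12h}$
values of $\tau$, and its values on links lie in a group of order at
most $2^{3h}$.

If $X$ and $Z$ are supported on an interval $J\subseteq J^*$, then
\begin{equation}\label{eq:minor}
\tau(X)=\tau(Z)\quad\mbox{implies}\quad M_J(X)=M_J(Z).
\end{equation}
Indeed, these two matroids agree after deleting $f$ and after
contracting $f$, and $f$ is a loop of neither. Also, by
Lemmas~\ref{factor} and~\ref{agree}, if $i$ is good and $X$ is standard
on $A_i$, then
\begin{equation}\label{eq:normal}
[X]_i[\widehat X]_i^{-1}=[X]_o[\widehat X]_o^{-1}.
\end{equation}

\medskip\noindent{\em Step 2: cells.}
To an interval $K\subseteq J^*$ assign the triple $(G,V,V^*)$, where
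$G$ is the group generated by the values of $\tau$ on links supported
on $K$, and $V$ and $V^*$ are spanned by the vectors and the
functionals describing the labels $\eps_o(C,e)$ with $e\in K$. The
quantity $\log|G|+\dim V+\dim V^*$ lies in $[0,5h]$. It falls by at
least $1$ on passing to a subinterval with a different triple.

Split $J^*$ into $2^{3h}n_2$ intervals with equally many good blocks.
If one of them has a different triple from $J^*$, pass to it and
repeat. We pass at most $5h$ times. So we obtain $2^{3h}n_2$
consecutive intervals, each containing a good block, that have a common
triple $(G,V,V^*)$. Group them into $n_2$ {\em cells}, each made of
$2^{3h}$ consecutive intervals. A nonempty proper subset of $G$ grows
when it is multiplied by a generating set containing $1$, and
$|G|\le2^{3h}$. Therefore, for each cell, $\tau$ maps the links
supported on that cell onto $G$.

Let $\Gamma$ be the abelian group given by Lemma~\ref{abelian} for the
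vectors and functionals describing the labels $\eps_o(C,e)$ with $e$ in
the last cell. Let $N_0$ be the union of the other cells. If $A_i$ is a
good block in $N_0$, and the link $Y$ is supported on $N_0$ and
standard on $A_i$, then
\begin{equation}\label{eq:kernel}
\tau(Y)=1\quad\mbox{implies}\quad[Y]_i\in\Gamma.
\end{equation}
Indeed, $\rho_i$ and $\rho_o$ have the same labels, so for $e$ in the
last cell \eqref{eq:transport} gives
$$[Y]_i\,\eps_o(C,e)\,[Y]_i^{-1}=\eps_i(Y,e)=\eps_o(Y,e)=\eps_o(C,e).$$
Moreover, by Lemma~\ref{labels}(iii), $[Y]_i$ acts trivially on $W/V$
and on the common kernel of $V^*$.

\medskip\noindent{\em Step 3: a tree of intervals.}
For an interval $K\subseteq J^*$, let $P(K)$ be the set of pairs
$(\tau(X),\tau(\widehat X))$ with $X$ supported on $K$. This set
increases with $K$, and $1\le|P(K)|\le2^{15h}$.

We build a $b$-ary tree of depth $m$ with root $N_0$, in which each
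node at depth $s$ is a run of $\beta^{m+1-s}$ consecutive cells. In a
node at depth $s<m$, skip the first two cells, and then choose $b$
disjoint intervals, each consisting of $2^{15h}+1$ runs of
$\beta^{m-s}$ cells. In each of these intervals there is a run $N$,
not the first, such that the union $I$ of the earlier runs of that
interval satisfies
\begin{equation}\label{eq:absorb}
P(I\cup N)=P(I).
\end{equation}
Make $N$ a child of the node, and call $I$ its {\em prefix}. Choose a
good block $A_i$ in the second cell of each leaf, and refer to the leaf
as $i$.

Fix a leaf $i$, and let $N_0\supset N_1\supset\cdots\supset N_m$ be the
path to it. For $1\le s\le m$, let $R_s$ consist of the cells of
$N_{s-1}$ that precede $N_s$, except the first two. Obtain $R_s^+$ from
$R_s$ by adding the second cell of $N_{s-1}$ and the first cell of
$N_s$. The intervals $R_1^+,\ldots,R_m^+,A_i$ are disjoint and occur in
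this order, and $R_t^+\subseteq N_s$ for $t>s$. For a link $Y$ that is
standard on $A_i$, write $\phi(Y)=(\tau(Y),[Y]_i)$. Define
\begin{align*}
H_s&=\sg{\phi(Y):Y\mbox{ a link supported on }R_s}\le G\times\GL(W),\\
D_s&=\{[Y]_i:Y\mbox{ a link supported on }R_s^+,\ \tau(Y)=1\}.
\end{align*}
By~\eqref{eq:kernel}, $1\in D_s\subseteq\Gamma$. We claim that
\begin{equation}\label{eq:buffer}
(1,\gamma)\in H_s\quad\mbox{implies}\quad\gamma\in\sg{D_s}.
\end{equation}
Let $\Delta=\{1\}\times\sg{D_s}$, and let $\Phi$ be the set of values
of $\phi$ on links supported on the first cell of $R_s^+$. Consider
such a link $Y_1$, and a link $Y$ supported on $R_s$. By Step 2 there
are links $Y_1'$ and $Y_2$, supported on the first and last cells of
$R_s^+$ respectively, with
$\tau(Y_1')=\tau(Y_1Y)=\tau(Y_2)^{-1}$. Both $\phi(Y_1YY_2)$ and
$\phi(Y_1'Y_2)$ lie in $\Delta$, so
$\phi(Y_1)\phi(Y)\in\Delta\phi(Y_1')$. Thus $\Delta\Phi$ is closed
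under right multiplication by the generators of the finite group $H_s$.
It contains the identity, so it contains $H_s$. Each member of
$\Delta\Phi$ with first coordinate $1$ lies in $\Delta$, which
proves~\eqref{eq:buffer}.

\medskip\noindent{\em Step 4: gluing.}
For each leaf, Lemma~\ref{coset} gives $s$ and $\theta\in\Gamma$ with
\begin{equation}\label{eq:coset}
\sg{D_s}\theta\subseteq D_{s+1}\cdots D_m.
\end{equation}
Colour the leaf with $(s,H_s)$. As $|G\times\GL(W)|\le2^{4h}$, each
subgroup is generated by $4h$ elements, so there are fewer than $b$
colours. Working up from the leaves, give each node a colour that
appears on two of its children. Let $(s,H)$ be the colour of the root.
Then there are leaves $i<j$ of this colour whose ancestors coincide at
depth $s-1$ and differ at depth $s$.

From here on, $N_s$, $D_1,\ldots,D_m$, and $\theta$ are those of the
leaf $i$. Let $I$ be the prefix of $N_s$, and let $J=I\cup N_s$. Then
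$J$ contains $A_i$ but not $A_j$. Moreover, $I$ lies in the interval
$R_s$ of the leaf $i$, and $J$ lies in the interval $R_s$ of the
leaf~$j$.

Let $X$ be supported on $J$. By~\eqref{eq:absorb}, there is a set $X'$
supported on $I$ with $\tau(X')=\tau(X)$ and
$\tau(\widehat{X'})=\tau(\widehat X)$. Both
$(\tau(\widehat{X'}),[\widehat{X'}]_i)$ and
$(\tau(\widehat X),[\widehat X]_j)$ belong to $H$. So,
by~\eqref{eq:buffer},
$$\gamma=[\widehat{X'}]_i^{-1}[\widehat X]_j\in\sg{D_s}.$$
By~\eqref{eq:coset}, there is a link $Y$, supported on $N_s$ and
standard on $A_i$, with $\tau(Y)=1$ and $[Y]_i=\gamma\theta$. Let
$Z=X'Y$. Then $\tau(Z)=\tau(X)$, so $M_J(Z)=M_J(X)$
by~\eqref{eq:minor}. By~\eqref{eq:normal} and the choice of $X'$, we
have $[X']_i[\widehat{X'}]_i^{-1}=[X]_j[\widehat X]_j^{-1}$. Hence
$$[Z]_i=[X']_i[\widehat{X'}]_i^{-1}[\widehat X]_j\,\theta=[X]_j\,\theta.$$
By Lemma~\ref{glue}, $M$ is $\bF$-representable, a contradiction.
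\end{proof}

The upper bound now follows.

\begin{theorem}\label{main2}
Let $\cF$ be a nonempty set of fields of order at most $q$, and let
$k\ge1$. Then every excluded minor for the class of
$\cF$-representable matroids has at most $2^{O(k^{11}q^2\log^5q)}$
nested $k$-separations.
\end{theorem}

\begin{proof}
By Lemma~\ref{blocks}, there is an integer
$n=2^{O(k^{10}q^2\log^5q)}$ such that no excluded minor has a linked
$l$-dissection with $n$ blocks and $l<k$. By Lemma~\ref{linked}, none
has $(n+1)^k$ nested $k$-separations.
\end{proof}

Taking $\cF=\{\bF\}$ gives Theorem~\ref{main}.

\section{Many nested $4$-separations}\label{sec:lower}

To prove Theorem~\ref{lower} we attach many matroids to a common line
$L$, each of which imposes one constraint on the positions of the
points of $L$. The constraints are encoded by perspectivities, in the
manner of von Staudt.

A {\em walk} of {\em length} $m$ in a finite set $L$ is a sequence
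$w=(a_0,c_0,a_1,\ldots,c_{m-1},a_m)$ in $L$ such that $a_m=a_0$ and,
for each $l$, the terms $a_l,c_l,a_{l+1}$ are distinct. Given an
injection $x$ of $L$ into a field $\bK$, let
$$\mu_l=\prod_{j<l}\frac{x(a_{j+1})-x(c_j)}{x(a_j)-x(c_j)}
\qquad\mbox{and}\qquad\mu(w)=\mu_m.$$
A {\em constraint} on $x$ is a condition $\mu(w)=1$ or $\mu(w)\ne1$,
where $w$ has length at least $4$.

\begin{lemma}\label{system}
Let $n\ge2$, let $|L|=2n+4$, and let $\bF_0$ be a finite field of order
at least $2n+4$. There is a finite system of constraints, of length at
most $4n$, that has no solution over any field, and that contains $2^n$
constraints such that omitting any one of them leaves a system with a
solution over $\bF_0$.
\end{lemma}

\begin{proof}
Let $L=\{o,o',f_0,f_0',\ldots,f_n,f_n'\}$. The quantity
$t_s=\mu(o,f_s,o',f_s',o)$ is a cross-ratio of the images of
$o,o',f_s,f_s'$. Permuting $o',f_s,f_s'$ gives all six cross-ratios,
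among them $t_s^{\pm1}$, $(1-t_s)^{\pm1}$, and $(1-t_s^{-1})^{\pm1}$.
Concatenating walks at $o$ multiplies the values of $\mu$. So the
following can be written as constraints of lengths $8$ and $4n$:
\begin{align*}
(1-t_s)(1-t_s^{-1})&=(1-t_0)(1-t_0^{-1})&&(1\le s\le n),\\
t_1^{\sigma_1}\cdots t_n^{\sigma_n}&\ne t_0^n&&(\sigma\in\{1,-1\}^n).
\end{align*}
The equations say that each $t_s$ is $t_0$ or $t_0^{-1}$, so they force
one of the inequations to fail.

Now omit the inequation indexed by $\sigma$. Let $g$ generate
$\bF_0^*$; its order is at least $2n+3$. On the projective line over
$\bF_0$, place $o$ and $o'$ at $0$ and $\infty$, and place
$\{f_s,f_s'\}$ at $\{g^{2s},g^{2s+1}\}$, ordered so that $t_0=g$ and
$t_s=g^{\sigma_s}$ for $s\ge1$. A projective transformation taking an
unused point to $\infty$ gives an injection into $\bF_0$ with the same
cross-ratios. The equations hold. Each remaining inequation reads
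$g^{n-2j}\ne g^n$ for some $1\le j\le n$, and so it holds too.
\end{proof}

With a constraint of length $m$ we associate a simple rank-$3$ matroid
$Q_B$ on a set $B\cup\{z\}$. The set $B$ consists of elements $u_l,v_l$
for $0\le l\le m$ and $p_l$ for $0\le l<m$. These are distinct, except
that $u_m=u_0$, and that $v_m=v_0$ if the constraint is an equation.
Define $\pi:B\to L$ by $\pi(u_l)=\pi(v_l)=a_l$ and $\pi(p_l)=c_l$. The
collinear triples of $Q_B$ are those contained in a set
$\{z\}\cup\pi^{-1}(a)$, together with the triples
$\{u_l,p_l,u_{l+1}\}$ and $\{v_l,p_l,v_{l+1}\}$. No two of these sets
share two elements, so this defines a matroid. A {\em drawing} of $Q_B$
over $x$ is a vector $y\in\bK^B$ such that $z\mapsto(0,0,1)$ and
$e\mapsto(1,x(\pi(e)),y(e))$ is a representation of $Q_B$.

\begin{lemma}\label{drawing}
If $Q_B$ has a drawing over $x$, then $x$ satisfies the constraint.
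Conversely, suppose that $x$ satisfies the constraint and takes values
in a subfield $\bF_0$ of $\bK$. If $H$ is an $\bF_0$-subspace of $\bK$
with $1\in H$ and $|H|>25m^2$, then $Q_B$ has a drawing in $H^B$.
\end{lemma}

\begin{proof}
In a drawing, the collinear triples give
$y(v_l)-y(u_l)=\mu_l\,(y(v_0)-y(u_0))$. As $y(v_0)\ne y(u_0)$, we have
$y(v_m)=y(v_0)$ if and only if $\mu(w)=1$. This proves the first part.

For the converse, take variables $\eta_l$ for $l\in\bZ_m$. Put
$y(u_l)=\eta_l$ and $y(v_l)=\eta_l+\mu_l$, and place $p_l$ on the line
through $u_l$ and $u_{l+1}$. Then all the required triples are
collinear. The indices of the variables occurring in $y(e)$ form the
{\em support} of $e$. This is a vertex of the cycle $\bZ_m$ for $u_l$
and $v_l$, and an edge for $p_l$. Distinct elements with the same
support have the same image under $\pi$, and their values of $y$ differ
by a nonzero constant.

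We need $y(e)\ne y(e')$ whenever $e\ne e'$ and $\pi(e)=\pi(e')$, and we
need no further collinear triples on which $\pi$ is injective. Each of
these conditions asks that an affine function of the variables be
nonzero. For pairs, this function is clearly not identically zero. For
a triple, it is a combination of three values of $y$, with nonzero
coefficients and distinct supports. If it is constant, then no index
lies in exactly one of the three supports. Since $m\ge4$, the supports
are then $\{l\}$, $\{l,l+1\}$, and $\{l+1\}$ for some $l$. At least one
of $l$ and $l+1$ is nonzero in $\bZ_m$, and the element having that
vertex as its support lies in a required triple with $p_l$. The line of
that triple contains just one point with any given value of $x$. So our
triple is collinear only if it is the required one.

Each variable occurs in $y(e)$ for at most five elements $e$, and
$|B|\le3m+1$. So it occurs in at most
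$5\bigl(3m+\binom{3m}2\bigr)\le25m^2$ conditions. Choose the variables
from $H$ one at a time. Each nonconstant condition excludes at most one
value of its last variable, so all the conditions can be met.
\end{proof}

Now consider a nonempty system of constraints, and let $\cB$ be the
family of the corresponding sets $B$. We take these to be disjoint from
each other and from $L$, while $z$ is common to all the $Q_B$. Let
$x:L\to\bK$ be any injection, and let $P$ be the space of polynomials
in $\bK[t]$ of degree at most $1$. Obtain a space $V$ from
$P\oplus\bigoplus_{B\in\cB}\bK^B$ by identifying each $f\in P$ with
$(f(x(\pi(e))):e\in B)\in\bK^B$, for every $B$. Then $P$ and each
$\bK^B$ embed in $V$, and $V/P=\bigoplus_B\bK^B/P$. Let $N$ be the
matroid in which $a\in L$ is represented by $t-x(a)$ and $e\in B$ by
its unit vector. Each restriction $N|(L\cup B)$ is a variant of the
matroid used by Oxley, Semple, and Vertigan~\cite{osv} for generalized
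$\Delta$--$Y$ exchanges.

For $X\subseteq B$, let $T_B(X)$ be $L$ if $X=B$, be $\{a\}$ if
$\pi(B-X)=\{a\}$, and be empty otherwise. Then $T_B(X)$ spans
$\sg X\cap P$. Hence, for $Z\subseteq E(N)$, the space $\sg Z\cap P$ is
spanned by $T(Z)=(Z\cap L)\cup\bigcup_BT_B(Z\cap B)$, and
\begin{equation}\label{eq:rank}
r_N(Z)=r_N(T(Z))+\sum_{B\in\cB}\bigl(|Z\cap B|-r_N(T_B(Z\cap B))\bigr).
\end{equation}
As $N|L$ is uniform of rank $2$, it follows that $N$ does not depend on
$\bK$ or $x$.

We have $N\con L=\bigoplus_B(Q_B\con z)^*$. The series connection $S$
of the matroids $Q_B^*$ at $z$ is a single-element extension of
$N\con L$. Adding $L$ to each flat in its modular cut gives a modular
cut of $N$; see \cite[Sections 7.1 and 7.2]{oxley}. Let $M(\cB)$ be the
corresponding extension of $N$ by $z$. Thus $M(\cB)\con L=S$, and a set
$Z\subseteq E(N)$ spans $z$ in $M(\cB)$ if and only if
\begin{equation}\label{eq:ext}
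L\subseteq\cl_N(Z)\quad\mbox{and}\quad
z\in\cl_{Q_B^*}(Z\cap B)\mbox{ for all }B\in\cB.
\end{equation}

\begin{lemma}\label{encode}
If $M(\cB)$ is representable, then the system has a solution over some
field. Conversely, let $\bF_0$ be a proper subfield of a finite field
$\bF$. If the system has a solution over $\bF_0$, and its constraints
have length at most $m$, where $25m^2<|\bF|/|\bF_0|$, then $M(\cB)$ is
$\bF$-representable.
\end{lemma}

\begin{proof}
Take a representation of $M(\cB)$ over a field $\bK$, which we may
assume is infinite. Identify $\sg L$ with $P$ so that each $a\in L$ is
a multiple of $t-x(a)$, for some injection $x$. Each $B\in\cB$ is
independent and spans $L$, so $P\subseteq\sg B=\bK^B$. For $e\in B$,
the set $B-\{e\}$ spans $\pi(e)$ but not $L$. So, after scaling, the
$e$-coordinate of each $f\in P$ is $f(x(\pi(e)))$. Contracting
everything outside $B\cup\{z\}$ leaves $Q_B^*$, represented in
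$\bK^B/P$ by the unit vectors and, for $z$, some vector $-y$. The
dependencies among these vectors are spanned by $P\times\{0\}$ and
$(y,1)$. This is the row space of a representation of $Q_B$, so $y$ is
a drawing over $x$. By Lemma~\ref{drawing}, $x$ is a solution.

Conversely, let $x$ be a solution over $\bF_0$, and use it to represent
$N$ over $\bF$ as above. Choose an $\bF_0$-linear map
$\psi:\bF\to\bF_0$ and $\theta\in\bF$ with $\psi(1)=0$ and
$\psi(\theta)=1$. By Lemma~\ref{drawing}, each $Q_B$ has a drawing
$y_B$ with entries in $\ker\psi$. Represent $z$ by
$v=\theta\mathbf1-\sum_By_B$, where $\mathbf1\in P$ is the constant
polynomial.

Let $Z\subseteq E(N)$. The spaces $V$ and $\sg Z$ are defined over
$\bF_0$. So, if $v\in\sg Z$, then applying $\psi$ to the coefficients
gives $\mathbf1\in\sg Z$. Since $\sg Z\cap P$ is spanned by polynomials
$t-x(a)$, this forces $P\subseteq\sg Z$. When $P\subseteq\sg Z$, we
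have $v\in\sg Z$ if and only if $y_B\in\sg{Z\cap B}+P$ for all $B$;
that is, if and only if $z\in\cl_{Q_B^*}(Z\cap B)$ for all $B$. This
agrees with~\eqref{eq:ext}, so we have represented $M(\cB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\cB$ come from the system in Lemma~\ref{system}, let
$B_1,\ldots,B_{2^n}$ correspond to its $2^n$ distinguished constraints,
and let $M=M(\cB)$. By Lemma~\ref{encode}, $M$ is not representable,
but each $M(\cB-\{B_j\})$ is $\bF$-representable. Let $M_0$ be a minor
of $M$ that is an excluded minor for $\bF$-representability.

We claim that $E(M_0)$ meets each $B_j$. If it misses $B=B_j$, then
$M_0$ is a minor of $M'=M\con X\del(B-X)$ for some $X\subseteq B$. If
$z\notin\cl_{Q_B^*}(X)$, then, by~\eqref{eq:ext}, $M'$ is a minor of
$N$ together with the coloop $z$. Otherwise \eqref{eq:rank}
and~\eqref{eq:ext} give
$$r_{M'}(Z)=r_{M(\cB-\{B\})}(Z\cup T_B(X))-r_N(T_B(X))$$
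for all $Z\subseteq E(M')$. Then $M'$ is represented by the quotient of
a representation of $M(\cB-\{B\})$ by $\sg{T_B(X)}$. In both cases $M'$
is $\bF$-representable, and this contradiction proves the claim.

For $Z\subseteq E(S)$ we have $\lambda_M(Z)\le\lambda_S(Z)+2$, and
$S^*$ is the parallel connection of the rank-$3$ matroids $Q_B$. So
each union $Z$ of members of $\cB$ has $\lambda_S(Z)\le1$ and
$\lambda_M(Z)\le3$. Connectivity does not increase in minors. Hence the
sets $E(M_0)\cap(B_1\cup\cdots\cup B_j)$, for $4\le j\le2^n-4$, give
$2^n-7$ nested $4$-separations of $M_0$. Also $|E(M_0)|\ge2^n$.

Finally, list $L$, then $z$, and then the members of $\cB$ one after
another. An initial segment inside $L$ has $\lambda_M\le2$. A final
segment disjoint from $L$ splits at most one member of $\cB$, so it has
$\lambda_S\le3$ and $\lambda_M\le5$. Thus $M$, and hence $M_0$, has
path-width at most $5$.
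\end{proof}

\section{Path-width and branch-width}\label{sec:width}

A matroid $M$ has {\em path-width} at most $k$ if $E(M)$ can be ordered
so that $\lambda_M(X)\le k$ for every initial segment $X$. When
$|E(M)|\ge2$, it has {\em branch-width} at most $k$ if $E(M)$ is the
set of leaves of a tree, with all other vertices of degree $3$, such
that $\lambda_M(X)<k$ whenever $X$ is the set of leaves on one side of
an edge.

\begin{proof}[Proof of Corollary~\ref{width}]
If $M$ has path-width at most $k$, then the initial segments of a
suitable ordering give at least $|E(M)|-2k-1$ nested
$(k+1)$-separations. If $M$ has branch-width at most $k$, then a
suitable tree contains a path with at least $\log|E(M)|$ edges. After
discarding $k$ edges at each end, the rest give nested $k$-separations.
In each case the result follows from Theorem~\ref{main}.
\end{proof}

By Theorem~\ref{main2}, the corollary also holds for
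$\cF$-representability. By Theorem~\ref{lower}, its bound for
path-width cannot be made polynomial in $q$ for any $k\ge5$.

\end{document}
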